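\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\sr}{\mathrm{sr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the sub-Ramsey theorem\\ for three-term arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color $\{1,\ldots,n\}$, with any number of colors, so that no three-term arithmetic progression receives three different colors. How small can the largest color class be? Axenovich and Martin showed that the answer is $8n/17+O(1)$, and found its exact value and the structure of the extremal colorings for $n\geq 2600$.

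We give a short, self-contained proof of their theorem. It also lowers the threshold to $n\geq 384$ and reduces the error term valid for all $n$ from $4$ to $2$.
\end{abstract}

\section{Introduction}

The theorems of van der Waerden \cite{W} and Szemer\'edi \cite{S} find monochromatic arithmetic progressions when there are few colors or when some color class is dense. At the opposite extreme are {\it rainbow} progressions, whose terms all have different colors. We write $\AP(3)$ for a three-term progression and call a coloring {\it rainbow-free} if it has no rainbow $\AP(3)$.

Two kinds of conditions on the color classes are known to force a rainbow $\AP(3)$ in $[n]=\{1,\ldots,n\}$. The first asks that no class be small. It was studied by Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il and Radoi\v{c}i\'c \cite{J}, and the sharp result is due to Axenovich and Fon-Der-Flaass.

\begin{theorem}[\cite{AF}]\label{AF}
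A rainbow-free coloring of $[n]$ in three colors has a class of size at most $(n+4)/6$.
\end{theorem}

The second asks that no class be large, and goes back to Alon, Caro and Tuza \cite{ACT}. Let $\sr(3,k)$ be the largest $n$ for which $[n]$ has a rainbow-free coloring with all classes of size at most $k$. They placed $\sr(3,k)$ between $2k$ and $(4.5+o(1))k$. Axenovich and Martin \cite{AM} proved that $\sr(3,k)=17k/8+O(1)$ and determined it exactly for large $k$. The asymptotic formula was also obtained by Fox, Jungi\'c and Radoi\v{c}i\'c \cite{FJR}.

Here we reprove the exact result, without using any earlier theorem. The proof in \cite{AM} reduces to three colors by means of Theorem \ref{AF}, tabulates the colorings of short intervals, and treats its hardest case by estimates on six specially chosen subintervals. We replace these steps by a direct argument for any number of colors (Lemma \ref{dominant}), a remark on powers of $2$ (Lemma \ref{short}), and a single count (Lemma \ref{parity}), respectively. The count is the main new point.

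Much of the framework comes from \cite{AM}: the construction, the role of a sparse color whose neighbors all have one color, the reflection in Lemma \ref{inner}, the doubling and the induction in Lemma \ref{short}, and the final estimate with the number $21$. Translating a pair by a halving and a doubling also occurs in the last lemma there. Dominant colors come from \cite{J}, and forms of Lemma \ref{distances}(b) appear in \cite{J,AF,AM}. Only the abstract of \cite{FJR} was available for comparison, so no priority is claimed over the lemmas of that paper.

\section{Main Results}

\begin{definition}
Let $f(n)$ be the minimum, over all rainbow-free colorings of $[n]$, of the size of the largest color class. A rainbow-free coloring attaining this minimum is {\it extremal}.
\end{definition}

\noindent{\bf Construction} (\cite{AM}). Color $\mathbb Z$ green, red and blue by
$$c_0(i)=\begin{cases}
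\bG, & i\equiv 0 \pmod{17},\\
\bR, & i\equiv \pm1,\pm2,\pm4,\pm8 \pmod{17},\\
\bB, & i\equiv \pm3,\pm5,\pm6,\pm7 \pmod{17}.
\end{cases}$$
For a finite interval $I$, let $q(I)$ be the largest number of elements of $I$ sharing a color under $c_0$. Let $Q(n)$ be the minimum of $q(I)$ over the intervals of $n$ integers. Lemma \ref{Q} confirms the formula given in \cite{AM}: for $n\geq 2$,
\begin{equation}\label{formula}
Q(n)=\left\lceil \frac{8(n-1)}{17}\right\rceil+\epsilon,
\end{equation}
where $\epsilon=1$ if $n\equiv 3,5\pmod{17}$ and $\epsilon=0$ otherwise.

\begin{theorem}\label{main}
For all $n\geq 1$,
$$Q(n)-2\leq f(n)\leq Q(n).$$
If $n\geq 384$, then $f(n)=Q(n)$. In this range, a coloring of $[n]$ is extremal if and only if, after translating $[n]$ to a suitable interval $I$ and renaming the colors,
\begin{itemize}
\item[(i)] it agrees with $c_0$ on every element of $I$ not divisible by $17$,
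\item[(ii)] no rainbow $\AP(3)$ consists of multiples of $17$, and
\item[(iii)] no class has more than $Q(n)$ elements.
\end{itemize}
\end{theorem}

Since $\sr(3,k)$ is the largest $n$ with $f(n)\leq k$, we recover the following.

\begin{corollary}
$\sr(3,k)=17k/8+O(1)$, and for large $k$ it is the largest $n$ with $Q(n)\leq k$.
\end{corollary}

\begin{remark}
The theorem in \cite{AM} is worded as saying that extremal colorings coincide with $c_0$ on an interval. The proof there exempts every seventeenth integer, as (i) does, and the exemption is necessary. Let $n=17k+2\geq 384$ and $I=[0,17k+1]$. Then $c_0$ has $8k+1=Q(n)$ red and $8k$ blue elements in $I$. Recoloring $17$ blue gives another extremal coloring. Its smallest class is not an arithmetic progression, so it is not a translate of $c_0$.
\end{remark}

\begin{remark}
Some restriction on $n$ is needed for equality. The coloring $\bG\bR\bR\bB\bR\bB\bB\bG$ (compare the special colorings of \cite{BSY}) is rainbow-free, so $f(8)\leq 3<4=Q(8)$.
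\end{remark}

\section{Definitions and Notation, Outline of the Proof}

Intervals consist of integers, and $I$ is an interval with $n$ elements. We translate and reflect $I$ freely. A coloring is rainbow-free exactly when it obeys the following rule.
\begin{center}
$(*)$\quad If two terms of an $\AP(3)$ have different colors, the remaining term has one of these two colors.
\end{center}
Merging color classes preserves this property.

A color is {\bf dominant} if, whenever two consecutive integers have different colors, one of them has this color. A rainbow-free coloring of $I$ by $\bR,\bB,\bG$ is {\bf reduced} if
\begin{itemize}
\item no green integer is adjacent to a blue one,
\item some two consecutive integers are blue, and
\item fewer than $(n-5)/2$ integers are red.
\end{itemize}
In a reduced coloring, a {\bf gap} is an open interval $(x,x')$ between successive green integers, and its {\bf length} is $x'-x$. A gap is {\bf inner} if it is neither the first nor the last gap. A {\bf marker} is a pair of non-red integers at distance $1$, $2$ or $4$. This distance is its {\bf width}.

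We first show that a rainbow-free coloring with no class of size close to $n/2$ becomes reduced when all but two of its colors are merged. Markers can be reflected, halved and doubled about green integers, and it follows that every inner gap contains one. A gap containing a marker either has length at least $21$ or forces the pattern $c_0$. If all inner gaps are long, then green is rare, so red or blue is too large.

The theorem is deduced in Section \ref{proof} from the lemmas of Sections \ref{general} and \ref{specific}.

\section{Proof of Theorem \ref{main}}\label{proof}

Lemma \ref{c0} gives $f(n)\leq Q(n)$. Now let $c$ be a rainbow-free coloring of $I$ whose largest class has size $M$. We claim that one of the following holds:
\begin{itemize}
\item[(A)] $M\geq (n-5)/2$;
\item[(B)] $M>10n/21-3/2$;
\item[(C)] $n\geq 18$, and $c$ satisfies (i) after a translation and a renaming of colors.
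\end{itemize}

Suppose that (A) fails. By Lemma \ref{dominant} there is a dominant color, which we call red. As fewer than $(n-1)/2$ integers are red, some two consecutive integers are non-red. By dominance they have the same color, which we call blue. Merge all other colors into green. The result is reduced, and its red and blue classes are classes of $c$.

By Lemma \ref{inner}, every inner gap contains a marker. If some inner gap has length at most $20$, then Lemma \ref{short} gives (C). Otherwise the green integers, apart from the first and the last, are at least $21$ apart. There are then fewer than $n/21+3$ green integers. So $2M>20n/21-3$, which is (B). This proves the claim.

In case (C), Lemma \ref{Q} gives $M\geq q(I)\geq Q(n)$. The same lemma gives $Q(n)\leq(8n+11)/17$, and therefore
$$Q(n)-M\leq\frac{107-n}{34}\quad\text{in case (A)},\qquad
Q(n)-M<\frac{73}{34}-\frac{2n}{357}\quad\text{in case (B)}.$$
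For $n>5$ both bounds are less than $3$, so $M\geq Q(n)-2$. For $n\leq5$ this holds because $Q(n)\leq 3$.

For $n\geq 384$ both bounds are negative. Hence $f(n)=Q(n)$, and every extremal coloring falls under (C) and so satisfies (i)--(iii). Conversely, a coloring satisfying (i)--(iii) is rainbow-free by Lemma \ref{c0}, and is therefore extremal. \qed

\section{General lemmas on rainbow-free colorings}\label{general}

\begin{lemma}\label{c0}
If a coloring agrees with $c_0$ off the multiples of $17$, then each of its rainbow $\AP(3)$s consists of multiples of $17$. In particular, $c_0$ is rainbow-free.
\end{lemma}

\begin{proof}
An $\AP(3)$ containing no multiple of $17$ has at most two colors, and one containing two multiples contains three. If it contains exactly one, its other terms can be named $u,v$ so that $u\equiv -v$ or $u\equiv 2v\pmod{17}$. The red residues are the nonzero squares, which include $-1$ and $2$. So $u$ and $v$ have the same color.
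\end{proof}

\begin{lemma}\label{Q}
If $n\geq2$, then $q(I)$ is attained by red or blue, and (\ref{formula}) holds. For all $n\geq 1$ we have $Q(n)\leq(8n+11)/17$.
\end{lemma}

\begin{proof}
For $n\geq 2$, each green element of $I$ has a red neighbor in $I$, and these neighbors are distinct. This gives the first assertion.

Write $n=17k+s$ with $0\leq s\leq16$. Each full period has eight red and eight blue integers. So $Q(n)-8k$ is the least possible value of the larger of the red and blue counts on $s$ consecutive integers. At most one of these integers is green, so the value is at least $\lfloor s/2\rfloor$. This bound is attained by $[0,s-1]$ for $s\notin\{3,5,13,15\}$, and by $[-1,s-2]$ for $s=13,15$. For $s=3,5$ it would require a green integer and equally many red and blue ones. That is impossible, since only $\pm3$ are blue in $[-4,4]$, and $[0,s-1]$ exceeds the bound by one. Thus $Q(n)=8k+\lfloor s/2\rfloor+\epsilon$, which is (\ref{formula}). The last assertion follows from this and $Q(1)=1$.
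\end{proof}

\begin{lemma}\label{dominant}
A rainbow-free coloring $c$ of $I$ in which every class has fewer than $(n-5)/2$ elements has a dominant color.
\end{lemma}

\begin{proof}
At least three colors occur. Let $J_1,\ldots,J_r$, from left to right, be the maximal subintervals carrying only two colors. Any two consecutive integers lie in some $J_i$. Hence $J_i$ and $J_{i+1}$ overlap, and by maximality the overlap is monochromatic. It suffices to show that the two ends of $J_i$ have the same color whenever $1<i<r$. Indeed, all overlaps then have the same color. This color occurs in every $J_i$, and so it is dominant.

Suppose instead that $J_i=[1,d-1]$, with $c(1)=X\neq Y=c(d-1)$. Merge all other colors into one color $Z$, so that $c(0)=c(d)=Z$. By $(*)$, $c(2)=X$ and $c(d-2)=Y$. Since $d-1<n-5$, the interval $I$ contains $-2$ or $d+2$. By symmetry, assume that it contains $d+2$.

Choose $e\in\{1,2\}$ with $e\equiv d\pmod 2$. The midpoint of $e$ and $d$ lies in $J_i$, so it has color $X$. It is also the midpoint of $0$ and $d+e$, so $c(d+e)\neq Y$. The progression $d-e,d,d+e$ shows that $c(d+e)\neq X$. Hence $c(d+e)=Z$.

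If $e=1$, each $y\in[1,d-2]$ has the same color as $\lceil (y+d)/2\rceil\in[y+1,d-1]$, which is its midpoint with $d$ or $d+1$. Iterating gives $c(1)=c(d-1)$, a contradiction.

If $e=2$, then for even $y\in[2,d-4]$ the pairs $\{y,d+2\}$ and $\{y+2,d\}$ have a common midpoint in $J_i$, so $c(y)=c(y+2)$. This gives $c(2)=c(d-2)$, again a contradiction.
\end{proof}

\section{Lemmas specific to the main theorem}\label{specific}

Throughout this section $c$ is a reduced coloring of $I$. We mostly use $(*)$ in the following form: an $\AP(3)$ with a green term and a blue term has no red term.

\begin{lemma}\label{distances}
(a) The distance between a green and a blue integer is never a power of $2$.\\
(b) No two green integers are at distance $1$, $2$ or $4$.
\end{lemma}

\begin{proof}
(a) Distance $1$ is excluded by definition. If a green and a blue integer are at distance $2^{k+1}$, their midpoint is green or blue, which gives such a pair at distance $2^k$. Apply induction.

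(b) Suppose first that two consecutive integers are green. Choose such a pair and a pair of consecutive blue integers as close to each other as possible. We may take them to be $\{0,1\}$ and $\{b,b+1\}$, respectively, with $b\geq3$. Then no two consecutive integers of $[1,b]$ are both non-red. In particular, the set $U$ of non-red integers in $[2,b-1]$ lies in $[3,b-2]$.

Put $\mu=\lceil b/2\rceil$. This is the midpoint of $b$ with $0$ or $1$, so $\mu\in U$. Send each $y\in U$ to its midpoint with a member of the pair of the other color:
$$y\mapsto\lceil y/2\rceil\in[2,\mu-1]\quad\text{for blue }y,\qquad
y\mapsto\lceil (y+b)/2\rceil\in[\mu+1,b-1]\quad\text{for green }y.$$
The images are non-red. They are distinct, because $U$ has no two consecutive elements. So the finite set $U$ injects into $U\setminus\{\mu\}$, which is absurd.

Now suppose that $0$ and $D$ are green, where $D\in\{2,4\}$ is as small as possible. Some even integer is blue, and by (a) none of these lies in $[0,D]$. Let $z$ be an even blue integer nearest to $[0,D]$; by symmetry, $z>D$. The midpoints $z/2$ and $(z+D)/2$ are non-red and at distance $D/2$. By (a) and the cases already settled, both are blue. The progression with ends $D$ and $z-D$ has midpoint $z/2$, so $z-D$ is non-red, and it is blue by (a). This contradicts the choice of $z$.
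\end{proof}

Thus both elements of a marker are blue. No green integer lies between them, since it would be at distance $1$ or $2$ from one of them. Moreover, if $x$ is green and $P$ is a marker, then by $(*)$ each of the following sets is a marker, provided it lies in $I$:
\begin{itemize}
\item the {\it reflection} $2x-P$;
\item the {\it double} $2P-x$, if $P$ has width $1$ or $2$;
\item the {\it half} $(P+x)/2$, if both elements of $P$ have the parity of $x$.
\end{itemize}
Here $2P=\{2p:p\in P\}$. The half always lies in $I$.

Now we come to the central lemma.

\begin{lemma}\label{parity}
There is a marker between any two green integers $x<x'$ of the same parity.
\end{lemma}

\begin{proof}
Let $E$ be the set of elements of $I$ with the parity of $x$. Suppose that $E$ contains a marker $P$. If $P$ is to the right of $x'$, halve it about $x$ and double the result about $x'$. This gives the marker $P-(x'-x)$, which lies in $E$ and to the right of $x$. Repeating the step, we reach a marker in $(x,x')$. If $P$ is to the left of $x$, argue symmetrically.

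It remains to rule out that $E$ contains no marker. In that case the interval $H=(E+x)/2\subseteq I$ contains no marker of width $1$ or $2$, since its double about $x$ would lie in $E$. So among any three successive elements of $H$, or of $E$, at most one is non-red. A block of $t$ successive elements of either set therefore has at least $(2t-2)/3$ red elements.

Let $h=|H|=|E|\geq(n-1)/2$. The set $E\setminus H$ has at least $(h-1)/2$ elements and consists of at most two blocks of $E$. Counting in these blocks and in $H$, we find at least
$$\frac23\left(h+\frac{h-1}{2}\right)-3\cdot\frac23=h-\frac73$$
red integers. Hence there are at least $h-2\geq(n-5)/2$ of them, which is impossible in a reduced coloring.
\end{proof}

\begin{lemma}\label{inner}
Every inner gap contains a marker.
\end{lemma}

\begin{proof}
Suppose that the inner gap $(x,x')$ contains none. Two of $x$, $x'$ and the green integer preceding $x$ have the same parity. So by Lemma \ref{parity} there is a marker to the left of $x$. Likewise there is one to the right of $x'$.

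Choose a marker $P$ minimizing the distance $t$ from $[x,x']$ to the farther element of $P$. By symmetry, $P$ is to the left of $x$. As there is also a marker on the right, $x'+t\in I$. So the reflection $2x-P\subseteq(x,x+t]$ is a marker. It is not in the gap, so it lies to the right of $x'$, and its farther element is at distance $t-(x'-x)<t$. This contradicts the choice of $P$.
\end{proof}

\begin{lemma}\label{short}
If a gap $(0,d)$ with $d\leq20$ contains a marker, then $d=17$ and $c$ agrees with $c_0$ on every element of $I$ not divisible by $17$.
\end{lemma}

\begin{proof}
{\it Inside the gap.} The progressions $0,y,2y$ and $2y-d,y,d$ show that
$$c(y)=c(2y\bmod d)\qquad\text{for }0<y<d,\ y\neq d/2.$$
Also, $1$ and $d-1$ are red. Write $d=2^am$ with $m$ odd. If $m=1$, repeated doubling takes every $y$ to $d/2$, so the whole gap is red and has no marker. Thus $m>1$.

If $y\equiv\pm2^j\pmod m$, then $2^ay\equiv\pm2^{a+j}\pmod d$. Repeated doubling of $y$ or $\pm1$ never gives $0$ modulo $d$, so such a $y$ is red. For $m\in\{3,5,7,9,11,13,19\}$, every residue coprime to $m$ has the form $\pm2^j$. All blue integers in the gap are then multiples of one odd prime, and no two of them form a marker. Hence $d=15$ or $d=17$.

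For $d=17$, the nonzero residues not of the form $\pm2^j$ make up one orbit under doubling, and this orbit must be blue. For $d=15$ they make up the orbits $\{3,6,12,9\}$ and $\{5,10\}$. Neither contains a marker on its own, so both are blue. In each case $c$ agrees on the gap with the pattern
$$p(z)=\begin{cases}\bR,& z\equiv\pm2^j\pmod d\text{ for some }j\geq 0,\\ \bB,&\text{otherwise,}\end{cases}$$
defined for $d\nmid z$. Note that $p(-z)=p(2z)=p(z)$, and that $p$ is blue at $\pm3,\pm5,\pm6$.

{\it Outside the gap.} We show that $c(z)=p(z)$ for all $z\in I$ with $d\nmid z$. By symmetry it suffices to treat $z>d$, and we use induction on $z$. Let $y\in(0,z)$ be the midpoint of $z$ with $0$ or $d$, whichever has the parity of $z$. Then $2y\equiv z\pmod d$, so $c(y)=p(y)=p(z)$. By $(*)$, either $c(z)=p(z)$ or $z$ is green.

The sumset $\{\pm3,\pm5,\pm6\}+\{1,2,4,8\}$ contains every nonzero integer from $-5$ to $11$, and hence every nonzero residue modulo $d$. By induction, one of $z-1,z-2,z-4,z-8$ is therefore blue. So $z$ is not green, by Lemma \ref{distances}(a), and the induction is complete.

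Finally, if $d=15$, then all elements of $I$ coprime to $15$ are red. Their number is at least
$$n-\frac{n+2}{3}-\frac{n+4}{5}+\frac{n-14}{15}=\frac{8n-36}{15}>\frac{n-5}{2},$$
which is impossible in a reduced coloring. So $d=17$, and $p$ is the restriction of $c_0$.
\end{proof}

\end{document}
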